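# A Short Proof for Linear-Time Verification of Data-Aware Dynamic Systems with Finite Summary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data-aware dynamic systems with arithmetic combine finite control with numeric variables, and even reachability is undecidable for them. Felli, Montali and Winkler showed that the property of *finite summary* makes it decidable whether such a system has a witness for a linear-time, finite-trace property. We give a simpler proof. First, we obtain decidability from one use of the pigeonhole principle, with no automaton or tableau for the property. A shortest witness has at most $N\cdot 2^m$ steps, where $N$ counts the classes induced by the summary and $m$ the subformulas of the property. Second, we prove their theorem in its original form, which states that a particular product automaton is correct for every summary, finite or not. Here one short lemma replaces five.

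## 1 Introduction

Many processes studied in AI and business process management take decisions based on numeric data. Their state spaces are infinite, so verification needs some reason why a finite search is enough. In a finite system the reason is that loops can be removed from long runs. With data, a run may have no loop at all.

**Example 1.1.** A credit line has states $\mathsf{new}$, $\mathsf{active}$ and $\mathsf{closed}$, the last of which is final. Its limit $\ell\in\mathbb Q$ is initially $0$.

| action | transition | guard |
|---|---|---|
| $\mathsf{open}$ | $\mathsf{new}\to\mathsf{active}$ | $\ell^w>0$ |
| $\mathsf{raise}$ | $\mathsf{active}\to\mathsf{active}$ | $\ell^r<\ell^w\le 2\ell^r$ |
| $\mathsf{close}$ | $\mathsf{active}\to\mathsf{closed}$ | $\ell^r>0$ |

Here $\ell^r$ and $\ell^w$ are the old and the new value. The property $\Diamond(\mathsf{closed}\wedge \ell>100)$ is witnessed by opening with limit $1$, doubling seven times, and closing. No configuration repeats in this run. Still, five raises can be deleted if all values are chosen anew, including the earlier ones: the limits $32, 64, 128$ will do.

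Felli, Montali and Winkler (2022a), cited below as FMW, introduced *finite summary* as a common generalization of several decidability conditions for such systems. Their main result (FMW, Thm. 4.7) says that a system has a witness for a property $\psi$ iff its product with an automaton for $\psi$ has a non-empty language. For a finite summary, this yields a decision procedure. The proof takes eight lemmas, five of which concern the automaton for $\psi$.

This paper makes two contributions. (1) First, we show that the deletion in Ex. 1.1 is all that decidability needs. Whether a sequence of steps can be executed depends on a prefix only through its class in the summary. Whether it satisfies $\psi$ depends on a suffix only through the subformulas true there. When both repeat, the part in between can be cut out (Thm. 4.1). (2) Second, we prove the product theorem itself, for the automaton of FMW and an arbitrary summary (Thm. 5.4). Neither proof depends on the other. The only outside result used is that satisfiability in linear arithmetic is decidable.

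**Related Work.** History constraints come from Damaggio, Deutsch and Vianu (2012), and the automaton of FMW adapts that of De Giacomo, De Masellis and Montali (2014). Automata of this kind also underlie the extensions to branching time, richer theories and monitoring (Felli, Montali and Winkler 2022b; Gianola, Montali and Winkler 2024, 2026).

Closest to Thm. 4.1 is the work of Geatti et al. (2023) on the more general logic LTL$_f$ modulo theories. They justify a tableau pruning rule by deleting segments between positions with equal labels whose history constraints are related by entailment. Their proof builds on the correctness of the tableau and its correspondence with pre-models. Their termination condition is finiteness up to logical equivalence, whereas a summary may use a coarser relation, as it does for gap-order constraints in FMW.

Our ingredients are classical. Cutting between positions that satisfy the same subformulas is due to Sistla and Clarke (1985). Demri and D'Souza (2007) separate the propositional truth of a symbolic word from its arithmetic feasibility, and Bersani et al. (2014) derive length bounds in that setting from automata. Lem. 3.3 is the right-congruence property of Nerode (1958). Lem. 5.2 is a form of formula progression (Bacchus and Kabanza 2000), with acceptance read off the empty word as in Brzozowski (1964) and Brafman, De Giacomo and Patrizi (2018). What we add is the observation that these ideas suffice for finite summary, and a uniform treatment of the end-of-trace markers in the automaton of FMW.

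**Paper structure.** Sec. 2 recalls the model and the logic, and Sec. 3 recalls summaries. Sec. 4 proves decidability, Sec. 5 proves the product theorem, and Sec. 6 concludes.

## 2 DDSs with Arithmetic

We recall the setting of FMW, with the temporal semantics phrased on words.

**Model.** Fix a domain $D\in\{\mathbb Z,\mathbb Q,\mathbb R\}$. A *constraint* is a conjunction of comparisons ($=,\ne,<,\le$) between sums and differences of variables and constants. In algorithmic statements, constants are rational. Satisfiability of first-order formulas over such constraints is then decidable, and solutions can be computed (Presburger 1929; Ferrante and Rackoff 1975). Inside a formula, a set of constraints stands for its conjunction.

**Definition 2.1.** A *data-aware dynamic system with arithmetic* (DDSA) $\mathcal B$ consists of:

- a finite set $B$ of states, with initial state $b_0$ and final states $F\subseteq B$;
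- a finite set $\mathcal A$ of actions and a set of transitions $b\xrightarrow{a}b'$;
- a finite set $V$ of variables with an initial assignment $\alpha_0\colon V\to D$;
- for each action $a$, a constraint $\mathit{guard}(a)$ over two copies $V^r,V^w$ of $V$.

Let $\Delta_a(V^r,V^w)$ be the conjunction of $\mathit{guard}(a)$ with $v^w=v^r$ for every $v^w$ that does not occur in the guard. A *run* of length $n$ is a sequence
$$\rho\colon (b_0,\alpha_0)\xrightarrow{a_1}\cdots\xrightarrow{a_n}(b_n,\alpha_n)$$
in which each $b_{i-1}\xrightarrow{a_i}b_i$ is a transition and $\Delta_{a_i}(\alpha_{i-1},\alpha_i)$ holds. Like FMW, we add a dummy transition $b_{-1}\xrightarrow{a_0}b_0$ with a fresh state and a fresh action. Its guard is true, it changes no values, and it does not count towards the length.

**Specification language.** Fix a finite set $\mathcal C$ of constraints over $V$, and let $S=B\cup\mathcal A\cup\{a_0\}\cup\mathcal C$. *Properties* are the following negation-free LTL$_f$ formulas (De Giacomo and Vardi 2013), where $p\in S$:
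$$\psi::=p\mid\psi\wedge\psi\mid\psi\vee\psi\mid\langle\cdot\rangle\psi\mid\Diamond\psi\mid\Box\psi\mid\psi\mathbin{\mathsf U}\psi .$$
The modality $\langle a\rangle\psi$ says that the next action is $a$ and $\psi$ holds after it. As in FMW, it is rewritten to $\langle\cdot\rangle(a\wedge\psi)$.

The *expansion* of a property is obtained by applying the rules below outside the scope of $\langle\cdot\rangle$ for as long as possible, with $\mathit{last}$ an auxiliary symbol:
$$\begin{aligned}
\Diamond\chi&\leadsto\chi\vee\langle\cdot\rangle\Diamond\chi,\\
\Box\chi&\leadsto\chi\wedge(\langle\cdot\rangle\Box\chi\vee\mathit{last}),\\
\chi\mathbin{\mathsf U}\chi'&\leadsto\chi'\vee(\chi\wedge\langle\cdot\rangle(\chi\mathbin{\mathsf U}\chi')).
\end{aligned}$$
This terminates, since each rule leaves only proper subformulas to expand. The result is an $\wedge/\vee$-combination of *leaves* $p$, $\mathit{last}$ and $\langle\cdot\rangle\chi$, where $\chi$ is a subformula of the property (possibly the property itself).

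A *letter* is a subset of $S$. For words $s,w$ of equal length, $s\sqsubseteq w$ means that each letter of $s$ is contained in the corresponding letter of $w$.

**Definition 2.2.** The empty word $\varepsilon$ satisfies no property. For a letter $x$ and a word $u$, the word $xu$ satisfies a property iff its expansion is true when the leaves are evaluated by
$$xu\models p\text{ iff }p\in x,\qquad xu\models\mathit{last}\text{ iff }u=\varepsilon,\qquad xu\models\langle\cdot\rangle\chi\text{ iff }u\models\chi .$$

**Verification problem.** The *trace* of a run $\rho$ is the word $\mathit{tr}(\rho)=x_0\cdots x_n$ with $x_i=\{a_i,b_i\}\cup\{c\in\mathcal C\mid\alpha_i\models c\}$. On its suffix $x_i\cdots x_n$, Def. 2.2 is clause by clause the relation $\rho,i\models\psi$ of FMW. The run is a *witness* for $\psi$ if $b_n\in F$ and $\mathit{tr}(\rho)\models\psi$. The task is to decide whether a witness exists.

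We now fix $\psi$. The *type* $\mathit{tp}(u)$ of a word $u$ is the set of subformulas of $\psi$ that it satisfies.

**Lemma 2.3.**
1. If $s\sqsubseteq w$, then $\mathit{tp}(s)\subseteq\mathit{tp}(w)$.
2. If $z,z'$ are non-empty and $\mathit{tp}(z)=\mathit{tp}(z')$, then $\mathit{tp}(uz)=\mathit{tp}(uz')$ for all words $u$.

*Proof.* By Def. 2.2, $\mathit{tp}(xz)$ is a function of $x$, of $\mathit{tp}(z)$, and of whether $z$ is empty. Expansions contain no negation, so this function is monotone in $x$ and $\mathit{tp}(z)$. The claims follow by induction on $|s|$ and $|u|$, respectively. ∎

## 3 DDSAs with Finite Summary

Types describe what matters about a suffix. In this section we see that summaries do the same for a prefix.

For a formula $\varphi$ over $V$, let $\mathit{update}(\varphi,a)=\exists U.\,\varphi(U)\wedge\Delta_a(U,V)$, where $U$ is a fresh copy of $V$.

**Definition 3.1.** A *symbolic word* is a non-empty word $w=x_0\cdots x_n$ with $x_i=\{a_i,b_i\}\cup C_i$, where $b_{-1}\xrightarrow{a_0}b_0\xrightarrow{a_1}\cdots\xrightarrow{a_n}b_n$ is a path and the sets $C_i\subseteq\mathcal C$ are arbitrary. It *ends in* $b_n$. Its *history constraint* $h(w)$ is given by
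$$h(\varepsilon)=\bigwedge_{v\in V}v=\alpha_0(v),\qquad h(x_0\cdots x_i)=\mathit{update}(h(x_0\cdots x_{i-1}),a_i)\wedge C_i .$$

A run $\rho$ *realizes* $w$ if $w\sqsubseteq\mathit{tr}(\rho)$, and $w$ is *feasible* if some run realizes it. With its quantifiers moved to the front, $h(w)$ describes a sequence of assignments that starts at $\alpha_0$ and satisfies each $\Delta_{a_i}$ and each $C_i$. That is precisely a run realizing $w$. Hence $w$ is feasible iff $h(w)$ is satisfiable.

A *$b$-history* is a formula logically equivalent to $h(w)$ for some symbolic word $w$ that ends in $b$.

**Definition 3.2.** A *summary* for $(\mathcal B,\mathcal C)$ is a decidable equivalence relation $\sim$ on histories that contains logical equivalence and satisfies, for every $b$ and all $b$-histories $\varphi\sim\varphi'$:

- (a) $\varphi$ is satisfiable iff $\varphi'$ is;
- (b) $\mathit{update}(\varphi,a)\wedge C\sim\mathit{update}(\varphi',a)\wedge C$ for all $b\xrightarrow{a}b'$ and $C\subseteq\mathcal C$.

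It is *finite* if $\sim$ has finitely many equivalence classes.

This is Def. 3.8 of FMW, except that they also name a set $\Phi$ of representatives of the histories up to logical equivalence. Since $\sim$ contains logical equivalence, we apply it to histories directly, as their product construction does.

The *class* of a symbolic word $w$ is the pair of its last state and the $\sim$-class of $h(w)$. A finite summary thus gives finitely many classes.

**Lemma 3.3.** Let $u,u'$ be symbolic words of the same class, and let $uz$ be symbolic. Then $u'z$ is symbolic, has the same class as $uz$, and is feasible iff $uz$ is.

*Proof.* The words $u$ and $u'$ end in the same state, so $u'z$ is symbolic. Apply (b) once for each letter of $z$, and then (a). ∎

## 4 Bounding the Length of Witnesses

Decidability now follows by putting the two lemmas together.

**Theorem 4.1.** *Suppose $(\mathcal B,\mathcal C)$ has a finite summary. Let $N$ be the number of classes of symbolic words and $m$ the number of subformulas of $\psi$. If $\psi$ has a witness, it has one of length at most $N\cdot2^m$. Given $\mathcal B$, $\mathcal C$, $\psi$ and a decision procedure for $\sim$, one can decide whether a witness exists, and compute one if so.*

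*Proof.* Call a symbolic word *good* if it is feasible, ends in $F$, and satisfies $\psi$. The trace of a witness is good. Conversely, any run that realizes a good word is a witness, by Lem. 2.3 (1).

Let $w$ be a shortest good word, with $n+1$ letters. Label each of its $n$ splittings into two non-empty words by the class of the prefix and the type of the suffix. If $n>N\cdot2^m$, two labels agree. Then $w=uyz$ with $u,y,z$ non-empty, where $u$ and $uy$ have the same class and $\mathit{tp}(yz)=\mathit{tp}(z)$. By Lem. 3.3, $uz$ is feasible and ends in the same state as $w$. By Lem. 2.3 (2), it satisfies $\psi$. So $uz$ is a shorter good word, a contradiction. This proves the bound.

To compute $N$, use $\sim$ to count the classes of symbolic words with at most $k$ letters, for $k=1,2,\dots$, until the count fails to grow. By Lem. 3.3 the classes found are then closed under appending a letter, so they are all the classes. Now test each symbolic word with at most $N\cdot2^m+1$ letters for being good. Solving the constraints along a good word yields a witness. ∎

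The algorithm consults $\sim$ only to find $N$. If an upper bound on $N$ is known, $\sim$ need not be evaluated at all.

**Example 4.2.** In Ex. 1.1, let $c$ be $\ell>100$, $\mathcal C=\{c\}$ and $\psi=\Diamond(\mathsf{closed}\wedge c)$. Every history is equivalent to $\ell=0$, $\ell>0$, $\ell>100$ or false, so logical equivalence is a finite summary. With $r=\{\mathsf{raise},\mathsf{active}\}$, the trace of the long witness is $uyz$ for
$$u=\{a_0,\mathsf{new}\}\,\{\mathsf{open},\mathsf{active}\},\qquad y=r^5,\qquad z=r\;(r\cup\{c\})\;\{\mathsf{close},\mathsf{closed},c\}.$$
Both $u$ and $uy$ have class $(\mathsf{active},\ell>0)$, and $\mathit{tp}(yz)=\mathit{tp}(z)=\{\psi\}$. So $uz$ is good. It is realized by the values $0,32,64,128,128$.

## 5 Correctness of the Product Construction

FMW state their theorem for a specific automaton, and without assuming that the summary is finite. In this section we recall their construction (FMW, Defs. 4.1 and 4.5) and prove that statement.

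**Formula automaton.** The construction uses two *markers*, $\lambda$ and $\neg\lambda$. A function $\delta$ returns sets of pairs $(\chi,\varsigma)$, where $\chi$ is a property, $\top$ or $\bot$, and $\varsigma\subseteq S\cup\{\lambda,\neg\lambda\}$. Its five *basic sets* are
$$\begin{gathered}
\delta(\top)=\{(\top,\emptyset)\},\qquad\delta(\bot)=\{(\bot,\emptyset)\},\qquad\delta(p)=\{(\top,\{p\}),(\bot,\emptyset)\},\\
\delta(\mathit{last})=\{(\top,\{\lambda\}),(\bot,\{\neg\lambda\})\},\qquad\delta(\langle\cdot\rangle\chi)=\{(\chi,\{\neg\lambda\}),(\bot,\{\lambda\})\}.
\end{gathered}$$
For any other property, $\delta$ evaluates its expansion, interpreting $\odot\in\{\wedge,\vee\}$ by
$$R\odot R'=\{(\chi\odot\chi',\varsigma\cup\varsigma')\mid(\chi,\varsigma)\in R,\ (\chi',\varsigma')\in R'\}.$$
Here $\chi\odot\chi'$ is simplified. We take this to mean that propositional equivalences are applied to obtain a property, $\top$ or $\bot$.

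**Definition 5.1.** The states of $\mathcal N_\psi$ are properties, $\top$, $\bot$, and a state $q_e$ with no outgoing edges. The initial state is $\psi$, and the final states are $\top$ and $q_e$. A pair $(\chi,\varsigma)\in\delta(q)$ with at most one marker gives an edge from $q$ with label $\varsigma\cap S$

- to $\chi$, if $\lambda\notin\varsigma$;
- to $q_e$, if $\lambda\in\varsigma$ and $\chi=\top$.

We extend $\models$ to all states: every word, including $\varepsilon$, satisfies $\top$; no word satisfies $\bot$; and only $\varepsilon$ satisfies $q_e$. On every word, $\wedge$ and $\vee$ have their Boolean meaning, so simplification preserves satisfaction.

**Lemma 5.2.** A word $w$ satisfies a state $q$ iff $\mathcal N_\psi$, started in $q$, accepts some $s\sqsubseteq w$.

*Proof.* The empty word satisfies exactly the final states. By induction on $|w|$, it therefore suffices to show, for every letter $x$ and word $u$:
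$$xu\models q\quad\text{iff}\quad\text{some edge from $q$ has a label contained in $x$ and a target satisfied by $u$.}\tag{$*$}$$
For $q=q_e$ both sides are false, so let $q\neq q_e$.

Let $M$ be any non-empty set of markers such that $\lambda\in M$ iff $u=\varepsilon$. Call a pair $(\chi,\varsigma)$ *enabled* if $\varsigma\subseteq x\cup M$. Call a set of pairs *true* if it has an enabled pair with $u\models\chi$. We claim that $\delta(q)$ is true iff $xu\models q$.

Each basic set has an enabled pair, as $M\ne\emptyset$, and each has the right truth value. Indeed, $\delta(\top)$ is true, $\delta(\bot)$ is not, $\delta(p)$ is true iff $p\in x$, and $\delta(\mathit{last})$ is true iff $u=\varepsilon$. Also $\delta(\langle\cdot\rangle\chi)$ is true iff $u\models\chi$, because $u\models\chi$ forces $u\ne\varepsilon$ and so $M=\{\neg\lambda\}$. Next, the enabled pairs of $R\odot R'$ are the combinations of an enabled pair of $R$ with one of $R'$. So if $R$ and $R'$ both have enabled pairs, then $R\odot R'$ has one too, and its truth value is obtained from theirs by $\odot$. Both sides of the claim thus evaluate the same expansion on the same truth values, which proves it.

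For ($\Rightarrow$) in $(*)$, take $M$ to be a singleton. The claim gives an enabled pair $(\chi,\varsigma)\in\delta(q)$ with $u\models\chi$ and at most one marker. If $\lambda\notin\varsigma$, its edge leads to $\chi$. Otherwise $u=\varepsilon$, hence $\chi=\top$, and its edge leads to $q_e$. In both cases the label lies in $x$ and $u$ satisfies the target.

For ($\Leftarrow$), take $M$ with $\neg\lambda\in M$, and let the edge come from $(\chi,\varsigma)$. If $\lambda\notin\varsigma$, the target is $\chi$. Otherwise the target is $q_e$ and $\chi=\top$, so $u=\varepsilon$ and $\lambda\in M$. In both cases the pair is enabled and $u\models\chi$, so the claim gives $xu\models q$. ∎

**Product construction.** The product runs $\mathcal B$ and $\mathcal N_\psi$ side by side and records the history up to $\sim$.

**Definition 5.3.** Given a summary $\sim$, the automaton $\mathcal N_{\mathcal B}^\psi$ has initial state $(b_{-1},\psi,h(\varepsilon))$. From a state $(b,q,\varphi)$, take any transition $b\xrightarrow{a}b'$ and any edge $q\xrightarrow{\varsigma}q'$ with $\varsigma\subseteq\{a,b'\}\cup\mathcal C$, and let
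$$\theta=\mathit{update}(\varphi,a)\wedge(\varsigma\cap\mathcal C).$$
If $\theta$ is satisfiable, there is an $a$-edge to $(b',q',\varphi')$, where $\varphi'$ is a $b'$-history with $\varphi'\sim\theta$. A state $(b,q,\varphi)$ is final if $b$ and $q$ are.

It does not matter below which $\varphi'$ is chosen, or whether several are.

**Theorem 5.4** (FMW, Thm. 4.7)**.** *For every summary, $\mathcal N_{\mathcal B}^\psi$ accepts some word iff $\mathcal B$ has a witness for $\psi$.*

*Proof.* Take a path $b_{-1}\xrightarrow{a_0}\cdots\xrightarrow{a_n}b_n$ of $\mathcal B$ and a path of $\mathcal N_\psi$ from $\psi$ whose label $s=\varsigma_0\cdots\varsigma_n$ satisfies $\varsigma_i\subseteq\{a_i,b_i\}\cup\mathcal C$. Let $w$ be the symbolic word with letters $x_i=\varsigma_i\cup\{a_i,b_i\}$.

While the product follows these two paths, its formulas at step $i$ satisfy $\varphi'\sim\theta\sim h(x_0\cdots x_i)$, by (b) and induction. By (a), it can follow them to the end iff all non-empty prefixes of $w$ are feasible, that is, iff $w$ is. This means that some run $\rho$ along the given path has $s\sqsubseteq\mathit{tr}(\rho)$.

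The condition on the $\varsigma_i$ holds automatically whenever $s\sqsubseteq\mathit{tr}(\rho)$. So the product accepts some word iff there is a run $\rho$ ending in $F$ such that $\mathcal N_\psi$ accepts some $s\sqsubseteq\mathit{tr}(\rho)$. By Lem. 5.2, these runs are exactly the witnesses. ∎

The proof also shows how to extract a witness: any run that realizes the word $w$ of an accepting path is one. Moreover, the properties reachable in $\mathcal N_\psi$ are $\wedge/\vee$-combinations of subformulas of $\psi$. If they are kept in a normal form and one $\varphi'$ is used per class, a finite summary gives a finite product. This recovers the decision procedure of FMW.

## 6 Conclusion

A finite summary sorts prefixes into finitely many interchangeable classes, and a property does the same for suffixes. Decidability follows by cutting a shortest witness, and the product theorem needs only one further lemma. We have not reproved the sufficient conditions for finite summary or the modularity results of FMW (Secs. 5 and 6). They supply the hypothesis of Thm. 4.1 and play no part in its proof.

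**Future work.** The enumeration in Thm. 4.1 is designed for a short proof and is not meant to compete with the product in practice. With explicit bounds on $N$ for concrete classes of systems, the theorem would give completeness thresholds for SMT-based bounded model checking.
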